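\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the existence of positive periodic solutions for non-monotone delay systems, with applications to Nicholson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Faria gives a positive periodic solution for a family of periodic, non-monotone delay systems with patch structure. We prove it under its original hypotheses, using only the solution formula for a scalar linear equation and Schauder's theorem. The two positive vectors in the hypotheses, suitably rescaled, are the endpoints of an invariant order interval. No permanence, stability theory, matrix theory or degree computation is needed. For Nicholson systems, the same argument gives a necessary and sufficient condition.
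\end{abstract}

\section{Introduction}

For a population living in a seasonal environment, a positive periodic solution plays the role that a positive equilibrium plays in a constant one. Its existence is harder to establish when the population is spread over several patches and the birth rate is a delayed, non-monotone function of the density, since the system does not preserve order and the zero solution has to be avoided in every component.

The purpose of this paper is to give an elementary proof of the existence theorem of Faria \cite[Theorem 3.1]{Faria}. It concerns the $\omega$-periodic systems
\begin{equation}\label{dist}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)
+\sum_{k=1}^m\beta_{ik}(t)\int_{t-\tau_{ik}(t)}^t\gamma_{ik}(s)h_{ik}(s,x_i(s))\,d_s\eta_{ik}(t,s)
\end{equation}
and their counterparts with discrete delays,
\begin{equation}\label{disc}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)
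+\sum_{k=1}^m\beta_{ik}(t)h_{ik}\big(t,x_i(t-\tau_{ik}(t))\big),
\end{equation}
where $i=1,\dots,n$. The three terms describe losses, migration and births. The choice $h_{ik}(t,y)=ye^{-c_{ik}(t)y}$ gives the Nicholson systems, which extend the blowfly equation of Gurney, Blythe and Nisbet \cite{GBN}; for the scalar periodic equation, see Chen \cite{Chen}. Roughly, the theorem says that a positive periodic solution exists if losses dominate migration along one positive vector $u$, while births and migration together dominate losses along a second positive vector $v$.

The proof in \cite{Faria} applies Schauder's theorem to an operator obtained by inverting the whole linear part of the system. It uses the exponential stability of that linear part, taken from Faria, Obaya and Sanz \cite{FOS}, then characteristic multipliers and M-matrices to show that the inverse is positive, and also a permanence theorem adapted from \cite{FOS}. Once permanence is known, one can instead appeal to the general results of Zhao \cite{Zhao}, which rest on the theory of global attractors.

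Later work has used degree theory and cones. Amster and Bondorevsky \cite{AB} treat Nicholson systems with constant delays and nonlinear harvesting by a priori bounds along a homotopy and a degree computation. Closest to the present paper is that of Faria and Figueroa \cite{FF}, who allow impulses and more general birth terms. They invert only the diagonal part of the system, construct a cone defined by Harnack inequalities, and verify the boundary conditions of Krasnoselskii's theorem. Their general criteria \cite[Theorems 3.1 and 3.2]{FF} use the same weight vector at zero and at infinity. When the births vanish at zero, they also assume that no $a_{ij}$, $j\neq i$, vanishes identically, in order to pass from a nonzero solution to a positive one. Neither restriction is present in Faria's theorem.

We too invert only the diagonal part, and observe that the resulting operator maps the order interval $[\varepsilon v,Ru]$ into itself if $R$ is large and $\varepsilon$ is then taken small. The verification is the single chain of inequalities \eqref{chain}. Because the upper endpoint is a multiple of $u$, the coupled linear system never has to be solved or shown to be stable. Because the lower endpoint is a multiple of $v$, positivity of every component is automatic.

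The ingredients are classical. The operator is the non-impulsive case of the one in \cite{FF}, and scalar Green functions are used in the same way in \cite{CZ,JWZ}. Applying Schauder's theorem between a lower and an upper solution, after bounding a unimodal birth function by monotone ones, is a familiar device for travelling waves; see Ma \cite{Ma}. Our lower estimate is a version of the one in step (iv) of the proof in \cite{Faria}, where an order interval and a truncated birth function also appear. The contribution here is the way these are combined, which removes the preparatory theory.

Section 2 lists the hypotheses and recalls the scalar solution formula. Section 3 contains the theorem and its proof. In Section 4 we allow $u$ and $v$ to depend on time, and obtain a sharp criterion for Nicholson systems.

\section{Preliminaries}

We give $\R^n$ the maximum norm $|\cdot|$ and put $\one=(1,\dots,1)$. For functions $f,g:\R\to\R^n$, we write $\|f\|=\sup_t|f(t)|$. The relations $f\le g$ and $f\ll g$ mean that $f_i(t)\le g_i(t)$, respectively $f_i(t)<g_i(t)$, for all $i$ and $t$. Vectors are regarded as constant functions. Let $C_\omega$ be the Banach space of continuous $\omega$-periodic functions $\R\to\R^n$. We call $x\in C_\omega$ \emph{positive} if $x\gg0$; its components then have a positive lower bound.

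Set $a_{ii}=0$ and define
\[
\beta_i(t)=\sum_{k=1}^m\beta_{ik}(t)\int_{t-\tau_{ik}(t)}^t\gamma_{ik}(s)\,d_s\eta_{ik}(t,s)\quad\text{for \eqref{dist}},\qquad
\beta_i(t)=\sum_{k=1}^m\beta_{ik}(t)\quad\text{for \eqref{disc}},
\]
\[
D(t)=\diag(d_i(t)),\qquad A(t)=[a_{ij}(t)],\qquad B(t)=\diag(\beta_i(t)).
\]
The hypotheses of \cite{Faria} are as follows, for all indices $i,j,k$.
\begin{itemize}
\item[(H0)] The functions $d_i,a_{ij},\beta_{ik},\gamma_{ik},\tau_{ik},h_{ik}(\cdot,y)$ and the kernels $\eta_{ik}$ are $\omega$-periodic in time (see Remark \ref{kernels}).
\item[(H1)] $d_i>0$ and $a_{ij}\ge0$ are continuous.
\item[(H2)] For some vector $u\gg0$ and some $t_0$, we have $(D-A)u\ge0$ on $\R$ and $(D(t_0)-A(t_0))u\gg0$.
\item[(H3)] $\beta_{ik},\gamma_{ik},\tau_{ik}\ge0$ are continuous; $\eta_{ik}(t,s)$ is bounded, nondecreasing in $s$ and locally integrable in $t$; and $\beta_i>0$.
\item[(H4)] $h_{ik}:\R\times[0,\infty)\to[0,\infty)$ is continuous, bounded, locally Lipschitz in its second variable, and $h_{ik}(t,0)=0$. Moreover $h_{ik}(t,y)\ge h_i^-(y)$, where $h_i^-$ is continuous on $[0,\infty)$, positive on $(0,\infty)$ and $C^1$ near $0$, with $h_i^-(0)=0$ and $(h_i^-)'(0)=1$.
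\item[(H5)] For some vector $v\gg0$, we have $(B+A-D)v\gg0$ on $[0,\omega]$.
\end{itemize}

\begin{rmk}\label{kernels}
The conditions on the kernels are understood in the sense in which they are used in \cite{Faria}: for continuous $\omega$-periodic $\varphi$, the function $t\mapsto\int_{t-\tau_{ik}(t)}^t\varphi(s)\,d_s\eta_{ik}(t,s)$ is measurable and $\omega$-periodic. Periodicity holds, for instance, if $\eta_{ik}(t+\omega,s+\omega)=\eta_{ik}(t,s)$. (Periodicity in the first variable alone would not make \eqref{dist} a periodic equation, as $\eta_{ik}(t,s)=\arctan s$ shows.) Solutions are locally absolutely continuous and satisfy the equation almost everywhere. If the birth terms are continuous in $t$, as in \eqref{disc}, solutions are $C^1$ and satisfy it everywhere.
\end{rmk}

For $x\in C_\omega$ with $x\ge0$, let $N_i(x)(t)$ denote the last sum in \eqref{dist} or \eqref{disc}. Both systems then read
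\[
x'=-Dx+Ax+N(x),
\]
and $B$ and $N(x)$ are bounded, measurable and $\omega$-periodic. In either case $N_i(x)(t)$ is a superposition of values $h_{ik}(s,x_i(s'))$, with nonnegative weights of total mass $\beta_i(t)$. Hence, if $L$ is a common upper bound for the $h_{ik}$, then for nonnegative $x,z\in C_\omega$
\begin{gather}
\beta_i(t)\min_s h_i^-(x_i(s))\le N_i(x)(t)\le L\beta_i(t),\label{Nbound}\\
|N_i(x)(t)-N_i(z)(t)|\le\beta_i(t)\sup_{k,s,s'}\big|h_{ik}(s,x_i(s'))-h_{ik}(s,z_i(s'))\big|.\label{Ncont}
\end{gather}

For a bounded, measurable, $\omega$-periodic $f:\R\to\R^n$, define
\[
(Gf)_i(t)=\int_{-\infty}^t e^{-\int_s^t d_i(r)\,dr}f_i(s)\,ds,\qquad i=1,\dots,n.
\]

\begin{lem}\label{green}
Assume (H0) and (H1), and let $d_0=\min_{i,t}d_i(t)>0$.
\begin{itemize}
\item[(a)] $Gf$ is the only $\omega$-periodic solution of $y'=-Dy+f$, and $\|Gf\|\le\|f\|/d_0$. In particular, $G(Dw)=w$ for every constant vector $w$.
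\item[(b)] If $f\ge0$, then $Gf\ge0$. If in addition each $f_i$ is positive on some interval, then $Gf\gg0$.
\end{itemize}
\end{lem}

\begin{proof}
The exponential in the integral is positive, at most $e^{-d_0(t-s)}$, and unchanged when $\omega$ is added to both $t$ and $s$. This gives the bound, the periodicity and (b). Differentiation gives the equation. The $i$th components of two solutions differ by $c\,e^{-\int_0^td_i}$, which is periodic only if $c=0$. Finally, $y\equiv w$ solves $y'=-Dy+Dw$.
\end{proof}

We shall use the Arzel\`a--Ascoli theorem and Schauder's theorem, the latter in its usual form: \emph{if $K$ is a nonempty closed convex subset of a Banach space, and $T:K\to K$ is continuous with relatively compact image, then $T$ has a fixed point.}

\section{Existence of a positive periodic solution}

\begin{thm}[Faria \cite{Faria}]\label{main}
Under (H0)--(H5), each of the systems \eqref{dist} and \eqref{disc} has a positive $\omega$-periodic solution.
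\end{thm}

\begin{proof}
By Lemma \ref{green}(a), it suffices to find a positive fixed point in $C_\omega$ of
\[
Tx=G\big(Ax+N(x)\big).
\]

(i) \emph{Choice of constants.} By (H2), (H5) and Lemma \ref{green},
\begin{equation}\label{strict}
u-G(Au)=G\big((D-A)u\big)\gg0,\qquad G(Av+Bv)-v=G\big((B+A-D)v\big)\gg0.
\end{equation}
These functions are continuous and periodic, so their components have a positive lower bound. We can therefore fix $R>0$ large and $\theta\in(0,1)$ close to $1$ such that
\begin{equation}\label{ends}
G(RAu+LB\one)\le Ru,\qquad G(Av+\theta Bv)\ge v.
\end{equation}
By (H4), we have $h_i^-(y)\ge\theta y$ on some interval $[0,r]$, $r>0$, and $h_i^-$ has a positive lower bound on $[r,R\|u\|]$. So there is $\delta>0$ such that, for all $i$,
\begin{equation}\label{minor}
h_i^-(y)\ge\theta\min\{y,\delta\}\qquad\text{for }0\le y\le R\|u\|.
\end{equation}
Take $\varepsilon>0$ with $\varepsilon v\le\delta\one$ and $\varepsilon v\le Ru$, and set
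\[
K=\{x\in C_\omega:\ \varepsilon v\le x\le Ru\}.
\]

(ii) \emph{Invariance.} Let $x\in K$. By \eqref{Nbound} and \eqref{minor}, $\theta\varepsilon Bv\le N(x)\le LB\one$. Since $A$ and $G$ preserve order, \eqref{ends} gives
\begin{equation}\label{chain}
\varepsilon v\ \le\ \varepsilon\,G(Av+\theta Bv)\ \le\ Tx\ \le\ G(RAu+LB\one)\ \le\ Ru.
\end{equation}
Thus $T(K)\subset K$.

(iii) \emph{The fixed point.} The set $K$ is nonempty, closed, convex and bounded. Each $h_{ik}$ is periodic in time, hence uniformly continuous on $\R\times[0,R\|u\|]$. So $T$ is continuous on $K$, by \eqref{Ncont} and Lemma \ref{green}(a). The derivative $(Tx)'=-D\,Tx+Ax+N(x)$ is bounded independently of $x\in K$, so $T(K)$ is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem gives a fixed point $x\in K$, and $x\ge\varepsilon v\gg0$.
\end{proof}

The existence result for Nicholson systems \cite[Theorem 3.2]{Faria} follows as in that paper.

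\begin{cor}\label{nich}
Let $h_{ik}(t,y)=ye^{-c_{ik}(t)y}$, with $c_{ik}$ continuous, positive and $\omega$-periodic. If (H0)--(H3) and (H5) hold, then \eqref{dist} and \eqref{disc} have positive $\omega$-periodic solutions.
\end{cor}

\begin{proof}
Hypothesis (H4) holds with $h_i^-(y)=ye^{-cy}$, where $c=\max_{i,k,t}c_{ik}(t)$.
\end{proof}

\begin{rmk}
Hypotheses (H2) and (H5) enter the proof only through the inequalities $G(Au)\ll u$ and $v\ll G(Av+Bv)$, and may be replaced by them. Integrated conditions of this type, with $u=v$, appear in \cite[Theorem 3.2]{FF}. The Lipschitz condition in (H4) and the strict positivity of $\beta_i$ were not used.
\end{rmk}

The next example shows that two different vectors can really be needed.

\begin{exmp}
Let $h(y)=ye^{-y}$, let $\tau_1,\tau_2\ge0$ be continuous and $2\pi$-periodic, and consider
\begin{align*}
x_1'(t)&=-x_1(t)+(2+\sin t+\cos t)\,x_2(t)+\tfrac12h\big(x_1(t-\tau_1(t))\big),\\
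x_2'(t)&=-x_2(t)+\tfrac18x_1(t)+2h\big(x_2(t-\tau_2(t))\big).
\end{align*}
Since $|\sin t+\cos t|<3/2$, (H2) holds with $u=(4,1)$ and (H5) holds with $v=(1,1)$. Hence there is a positive $2\pi$-periodic solution. On the other hand, a constant vector $w\gg0$ has $G(Aw)_1=(2+\sin t)w_2$ and $G(Bw)_1=w_1/2$. So $G(Aw)\le w$ forces $w_1\ge3w_2$, whereas $w\le G(Aw+Bw)$ forces $w_1\le2w_2$. No single vector satisfies both.
\end{exmp}

\section{An application to periodic Nicholson systems}

Consider \eqref{disc} with the nonlinearities of Corollary \ref{nich}:
\begin{equation}\label{N}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)
+\sum_{k=1}^m\beta_{ik}(t)x_i(t-\tau_{ik}(t))e^{-c_{ik}(t)x_i(t-\tau_{ik}(t))}.
\end{equation}
Its linearized birth term is $(\mathcal Bx)_i(t)=\sum_k\beta_{ik}(t)x_i(t-\tau_{ik}(t))$, which equals $(Bx)_i(t)$ when $x$ is constant. The linearization at zero is known to govern the persistence of Nicholson systems \cite{OS}. For periodic solutions, the proof above reaches the exact threshold as soon as $u$ and $v$ are allowed to vary.

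\begin{thm}\label{sharp}
Assume (H0), (H1) and (H3). System \eqref{N} has a positive $\omega$-periodic solution if and only if there are positive $u,v\in C_\omega$ such that
\begin{equation}\label{iff}
G(Au)\ll u,\qquad v\ll G(Av+\mathcal Bv).
\end{equation}
\end{thm}

\begin{proof}
If $x$ is a positive $\omega$-periodic solution, then $x=G(Ax+N(x))$ and $0\ll N(x)\ll\mathcal Bx$. By Lemma \ref{green}(b), \eqref{iff} holds with $u=v=x$.

Conversely, assume \eqref{iff}. Choose $R,\theta,\delta,\varepsilon$ and $K$ as in step (i) of the proof of Theorem \ref{main}, with \eqref{iff} in place of \eqref{strict} and $\mathcal Bv$ in place of $Bv$. For $x\in K$, \eqref{minor} gives $h_{ik}(t,x_i(s))\ge\theta\varepsilon v_i(s)$ for all $t,s$, so that $\theta\varepsilon\mathcal Bv\le N(x)\le LB\one$. Hence \eqref{chain} holds with $\mathcal Bv$ in place of $Bv$, and step (iii) is unchanged.
\end{proof}

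It is pointed out in \cite{Faria} that the method used there does not recover the averaged criteria of Chen \cite{Chen}. They follow from Theorem \ref{sharp}. Write $\bar f=\omega^{-1}\int_0^\omega f(t)\,dt$.

\begin{cor}
Let $d,\beta,c>0$ and $\tau\ge0$ be continuous and $\omega$-periodic. The equation
\[
x'(t)=-d(t)x(t)+\beta(t)x(t-\tau(t))e^{-c(t)x(t-\tau(t))}
\]
has a positive $\omega$-periodic solution in each of the following cases:
\begin{itemize}
\item[(a)] $\tau$ is a constant integer multiple of $\omega$, and $\bar\beta>\bar d$;
\item[(b)] $\omega\bar\beta\ge e^{\omega\bar d}-1$, which holds in particular if $\bar\beta>\bar d\,e^{2\omega\bar d}$.
\end{itemize}
\end{cor}

\begin{proof}
Here $A=0$, so we may take $u=1$.

(a) Put $\lambda=\bar\beta-\bar d>0$ and $v(t)=\exp\int_0^t(\beta(s)-d(s)-\lambda)\,ds$. Then $v$ is $\omega$-periodic and $v'=-dv+(\beta-\lambda)v$. Hence $v=G((\beta-\lambda)v)\ll G(\beta v)=G(\mathcal Bv)$.

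(b) Take $v=1$. Splitting $(-\infty,t]$ into intervals of length $\omega$, we get
\[
(G\beta)(t)>\omega\bar\beta\sum_{j\ge1}e^{-j\omega\bar d}=\frac{\omega\bar\beta}{e^{\omega\bar d}-1}\ge1.
\]
The last assertion in (b) follows from $e^z-1<ze^{2z}$ for $z>0$.
\end{proof}

\begin{rmk}
Case (a) and the second condition in (b) are Chen's criteria. For the first condition in (b), compare \cite[Corollary 3.1(b)]{FF}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} P. Amster, M. Bondorevsky, On persistence of a Nicholson-type system with multiple delays and nonlinear harvesting, arXiv:2112.05713 (2021).

\bibitem{Chen} Y. Chen, Periodic solutions of delayed periodic Nicholson's blowflies models, Can. Appl. Math. Q. 11 (2003), 23--28.

\bibitem{CZ} S.S. Cheng, G. Zhang, Existence of positive periodic solutions for non-autonomous functional differential equations, Electron. J. Differential Equations 2001, No. 59, 1--8.

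\bibitem{Faria} T. Faria, Periodic solutions for a non-monotone family of delayed differential equations with applications to Nicholson systems, arXiv:1607.05041 (2016).

\bibitem{FF} T. Faria, R. Figueroa, Positive periodic solutions for systems of impulsive delay differential equations, arXiv:2111.06917 (2021).

\bibitem{FOS} T. Faria, R. Obaya, A.M. Sanz, Asymptotic behaviour for a class of non-monotone delay differential systems with applications, arXiv:1607.05033 (2016).

\bibitem{GBN} W.S.C. Gurney, S.P. Blythe, R.M. Nisbet, Nicholson's blowflies revisited, Nature 287 (1980), 17--21.

\bibitem{JWZ} D. Jiang, J. Wei, B. Zhang, Positive periodic solutions of functional differential equations and population models, Electron. J. Differential Equations 2002, No. 71, 1--13.

\bibitem{Ma} S. Ma, Traveling waves for non-local delayed diffusion equations via auxiliary equations, J. Differential Equations 237 (2007), 259--277.

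\bibitem{OS} R. Obaya, A.M. Sanz, Uniform and strict persistence in monotone skew-product semiflows with applications to non-autonomous Nicholson systems, J. Differential Equations 261 (2016), 4135--4163.

\bibitem{Zhao} X.-Q. Zhao, Permanence implies the existence of interior periodic solutions for FDEs, Int. J. Qual. Theory Differ. Equ. Appl. 2 (2008), 125--137.

\end{thebibliography}
\end{document}
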